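\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\adw}{\operatorname{adw}}
\newcommand{\subw}{\operatorname{subw}}
\newcommand{\fhw}{\operatorname{fhw}}
\newcommand{\ghw}{\operatorname{ghw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\CSP}{\mathrm{CSP}}

\title{A hypertree-width dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a hypergraph of adaptive width $k$ with no induced binary tree of height $d$ has fractional
hypertree-width $O(d^2k\log^2(dk))$. Consequently, under the Exponential Time Hypothesis, constraint satisfaction on a
recursively enumerable class excluding such a tree is tractable if and only if the class has bounded fractional
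hypertree-width. This includes all classes of bounded multi-intersection.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem consists of variables, a finite domain, and constraints,
each of which lists the permitted values of a tuple of variables. The {\it hypergraph} of the instance has the variables as vertices
and the scopes of the constraints as edges. For a class $\cal H$ of hypergraphs, $\CSP({\cal H})$ is the problem of deciding
whether an instance with hypergraph in $\cal H$ has a solution, and $\#\CSP({\cal H})$ is the problem of counting the solutions.
A basic question, both in constraint satisfaction and in database theory, is for which classes these problems are solvable in polynomial time.

If the edges have bounded size, the answer is known: under a standard complexity assumption, the tractable classes are those of bounded
tree-width \cite{Grohe}. For edges of unbounded size, tree-width splits into several parameters. Bounded {\it fractional hypertree-width}
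gives a polynomial-time algorithm \cite{GM,Marx-approx}. In the opposite direction, Marx \cite{Marx-subw} showed that unbounded
{\it submodular width}, or equivalently unbounded {\it adaptive width}, rules out even fixed-parameter tractability, unless the
Exponential Time Hypothesis (ETH) fails. These two results do not meet, because some classes have bounded adaptive width and
unbounded fractional hypertree-width \cite{Marx-adw}. The classification of the polynomial-time cases was left open in \cite{Marx-subw}.

It is therefore natural to seek a classification under restrictions that allow large edges. The three most studied ones are bounded degree,
bounded intersection of any two edges, and {\it bounded multi-intersection}, which means that for some constant $s$ no $s$ edges have $s$ common
vertices \cite{GLPR}. The last restriction includes the other two, as well as bounded edge size. Lanzinger \cite{Lanzinger-2} obtained a dichotomy
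for degree 2 and asked about larger degrees. More recently, he gave several sufficient conditions for submodular width to be close to
generalized hypertree-width \cite{Lanzinger-cuts}. On the algorithmic side, Lanzinger and Razgon \cite{LanRaz} found a fixed-parameter approximation of
generalized hypertree-width for bounded intersection, leaving bounded multi-intersection open.

The work closest to ours is due to Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue \cite{KLSSX}. They approximate fractional
hypertree-width by rounding fractional separators. In general their loss is logarithmic in the number of vertices, and they obtain better bounds
for bounded intersection and for incidence graphs of bounded degeneracy. The dichotomy for bounded degree can be derived from their rounding,
and we claim no priority for that case. As far as we know, both the classification and the approximation problem have remained open for bounded multi-intersection.

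Bounded multi-intersection says exactly that the incidence graph has no large biclique. For graphs, the step from bounded degree to bounded
biclique number was made by Lozin and Razgon \cite{LR} in their tree-width dichotomy. Their key tool is a pigeonhole argument: if many small sets touch each other,
then colouring the sets by tuples of their neighbours produces a biclique. This limits the highly connected parts of the graph,
and a decomposition can then be assembled. We take the analogous step for hypergraphs, and our pigeonhole lemma resembles theirs, although none of their statements applies to our setting directly.
Our sets are weighted and occur on arbitrarily many scales, and we colour each edge by a tuple of its vertices taken from well separated scales.
The result is more than a biclique. It is a binary tree whose branches lie in edges and whose incomparable nodes are non-adjacent.

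In the present paper, we show that these trees are responsible for the entire gap between the two widths.
If the tree of height $d$ is excluded, then adaptive width $k$ implies fractional hypertree-width $O(d^2k\log^2(dk))$,
and a decomposition of this width can be found in polynomial time. Together with the lower bound of Marx, this gives a complete classification, for decision and for counting,
of the classes excluding a tree. In particular, both problems on bounded multi-intersection are settled. The question of Marx for arbitrary classes remains open.
Definitions and the known results we need are collected in Section~\ref{sec:pre}. The proofs are given in Section~\ref{sec:main},
and Section~\ref{sec:discussion} contains some remarks and an open problem.

\section{Preliminaries}
\label{sec:pre}

A hypergraph $H=(V,E)$ is finite and non-empty, has no empty edge, and has no vertex outside all edges.
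The set of edges containing a vertex $v$ is denoted $E(v)$. Two distinct vertices are {\it adjacent} if some edge contains both.
Paths, components and the neighbourhood $N(C)$ of a set $C$ refer to the graph defined by this adjacency.
For $A,B\subseteq V$, an $A$-$B$-{\it path} starts in $A$ and ends in $B$, and it may consist of one vertex.
An $A$-$B$-{\it separator} is a set of vertices meeting every such path.

All weights are non-negative reals, and the weight of a set is the sum of the weights of its elements.
Given edge weights $w$, the {\it length} of a vertex $v$ is $\ell(v)=w(E(v))$, and the length of a path is the sum of the lengths of its vertices.
Logarithms are to base 2.

\subsection{Width parameters}

A {\it tree decomposition} of $H$ is a tree whose nodes are assigned subsets of $V$, called {\it bags}, so that every edge lies in a bag
and the bags containing any given vertex form a subtree. Since a clique of a graph always lies in a bag, this is the same as a tree decomposition of the adjacency graph.
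For a function $f$ on subsets of $V$, the $f$-{\it width} of a decomposition is the largest value of $f$ on a bag,
and the $f$-width of $H$ is the minimum over all decompositions.

For $X\subseteq V$, let $\rho(X)$ be the least number of edges covering $X$. A {\it fractional cover} of $X$ is an edge weighting $\gamma$ with
$\gamma(E(v))\ge 1$ for all $v\in X$, and $\rho^*(X)$ is the least total weight of a fractional cover. The function $\rho^*$ is monotone and subadditive.
A {\it fractional independent set} is a vertex weighting $\mu$ with $\mu(e)\le 1$ for every edge $e$. We use the following parameters.
\begin{itemize}
\item The {\it generalized hypertree-width} $\ghw(H)$ is the $\rho$-width of $H$.
\item The {\it fractional hypertree-width} $\fhw(H)$ is the $\rho^*$-width of $H$.
\item The {\it adaptive width} $\adw(H)$ is the supremum of the $\mu$-width of $H$ over all fractional independent sets $\mu$.
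\item The {\it submodular width} $\subw(H)$ is the supremum of the $f$-width of $H$ over all monotone submodular $f$ with $f(\emptyset)=0$ and $f(e)\le 1$ for all $e\in E$.
\end{itemize}
They satisfy $1\le \adw(H)\le\subw(H)\le\fhw(H)\le\ghw(H)$, see \cite{Marx-subw}.
We call $\CSP({\cal H})$ or $\#\CSP({\cal H})$ {\it fixed-parameter tractable} if instances of size $n$ with hypergraph $H$ can be solved in time $g(H)n^{O(1)}$ for a computable function $g$.

\begin{theorem}\label{thm:upper}{\rm \cite{GM,Marx-approx,DM}}
If $\cal H$ has bounded fractional hypertree-width, then $\CSP({\cal H})$ and $\#\CSP({\cal H})$ are solvable in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:lower}{\rm \cite{Marx-subw}}
Assume ETH. If $\cal H$ is recursively enumerable and has unbounded submodular width, then $\CSP({\cal H})$ is not fixed-parameter tractable.
\end{theorem}

A set $F$ of edges is {\it shattered} if each of its subsets has the form $F\cap E(v)$ for some vertex $v$.
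The next statement is the $\varepsilon$-net theorem and its algorithmic version, applied to the sets $E(v)$.

\begin{theorem}\label{thm:net}{\rm \cite{KPW,BG}}
If no set of more than $q\ge 1$ edges is shattered, then every non-empty $X\subseteq V$ satisfies $\rho(X)=O(q\rho^*(X)\log (2\rho^*(X)))$.
For fixed $q$, a cover of $X$ by $O(\rho(X)\log(2\rho(X)))$ edges can be found in polynomial time.
\end{theorem}

\subsection{Binary trees in hypergraphs}

Let $T_d$ be the complete rooted binary tree of height $d$, by which we mean that it has $d$ levels and $2^{d-1}$ leaves.
A {\it branch} is a path from the root to a leaf, and two nodes are {\it incomparable} if no branch contains both.
An {\it induced} $T_d$ in $H$ is a family of distinct vertices $v_x$, indexed by the nodes $x$ of $T_d$, such that
\begin{itemize}
\item for every branch, some edge contains the vertices of all nodes of this branch,
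\item if $x$ and $y$ are incomparable, then no edge contains both $v_x$ and $v_y$.
\end{itemize}
If there is no such family, then $H$ is $T_d$-{\it free}. Throughout the paper, $d\ge 2$.

\begin{lemma}\label{lem:multi}
If no $s$ edges of $H$ have $s$ common vertices, then $H$ is $T_{2s}$-free and no set of $2s$ edges is shattered.
\end{lemma}

\begin{proof}
The first $s$ nodes of a branch of $T_{2s}$ belong to $2^s\ge s$ branches, and in an induced $T_{2s}$ different branches lie in different edges.
If $2s$ edges are shattered, then any $s$ of them have at least $2^s\ge s$ common vertices.
\end{proof}

Excluding a tree is much weaker than bounding the multi-intersection. For instance, it suffices that the adjacency graph has no large induced star.

\section{Main result}
\label{sec:main}

We begin with the pigeonhole lemma. Let $\Omega$ be a finite set in which every element $e$ has a weight $u(e)$ and a {\it position} $p(e)\in\mathbb R$.
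For an interval $Q$, we write $|Q|$ for its length and $u(Q)$ for the total weight of the elements positioned in $Q$.
Let $J=[a,a+1)$. The {\it dyadic subintervals} of $J$ are the intervals $[a+i2^{-j},a+(i+1)2^{-j})$ with integers $j\ge 0$ and $0\le i<2^j$. Any two of them are disjoint or nested.

An $M$-{\it system} on $J$ is a finite collection of pairs $(C,Q)$, where $C\subseteq\Omega$ and $Q$ is a dyadic subinterval of $J$, such that
\begin{itemize}
\item[(a)] all elements of $C$ are positioned in $Q$,
\item[(b)] $u(C)\ge |Q|$ and $u(Q)\le M|Q|$,
\item[(c)] different pairs with the same interval have disjoint sets.
\end{itemize}
For a dyadic subinterval $R$, let $\mass(R)$ be the sum of $u(C)$ over all pairs $(C,Q)$ with $Q\subseteq R$.
A $d$-{\it branching} assigns a pair $(C_x,Q_x)$ of the system to each node $x$ of $T_d$ so that the intervals of the two children of any non-leaf node $x$ are disjoint subsets of $Q_x$,
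and the sets $C_x$ along any branch have a common element.

\begin{lemma}\label{lem:pigeon}
If $M\ge 2$ and an $M$-system on $J$ has no $d$-branching, then
$$\mass(J)\le 8d^2\log(8d^2M)\,u(J).$$
\end{lemma}

\begin{proof}
Let $N\ge 0$ be the least number such that $\mass(R)\le Nu(R)$ for all dyadic subintervals $R$. We may assume that $N\ge 1$.
Only finitely many subintervals have positive mass, so we can fix $R$ with $\mass(R)=Nu(R)>0$.

A {\it chain} with $i$ terms is a sequence of pairs $(C_1,Q_1),\ldots,(C_i,Q_i)$ with $R\supseteq Q_1\supseteq\ldots\supseteq Q_i$, and its {\it size} is $|Q_i|$.
By (b), the chains with one term have total size at most $\mass(R)=Nu(R)$.
Likewise, the one-term extensions of a chain ending with the interval $Q$ have total size at most $\mass(Q)\le Nu(Q)\le NM|Q|$.
Hence the chains with between $1$ and $d$ terms have total size at most $d(NM)^du(R)$.

For $e\in\Omega$, let $n(e)$ be the number of pairs $(C,Q)$ with $Q\subseteq R$ and $e\in C$.

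\begin{claim}\label{claim:tail}
For every integer $L\ge 1$, the elements $e$ with $n(e)>dL$ have total weight at most $2^{-L}dM(NM)^du(R)$.
\end{claim}

\begin{proof}
Let $Z$ be the set of these elements. By (a) and (c), the pairs counted by $n(e)$ have distinct nested intervals.
For $e\in Z$, list these pairs by decreasing length of the interval, and let the {\it colour} of $e$ be the chain formed by the pairs in places $1,L+1,\ldots,(d-1)L+1$.
In a colour, each interval is at least $2^L$ times as long as the next one.

For a chain $\sigma$ with between $1$ and $d$ terms, let $Z(\sigma)$ be the set of elements currently in $Z$ whose colour begins with $\sigma$.
We call $\sigma$ {\it alive} if $Z(\sigma)\ne\emptyset$. As long as there is an alive chain $\sigma$ such that $u(Z(\sigma))$ is at most $2^{-L}M$ times the size of $\sigma$,
we delete $Z(\sigma)$ from $Z$. No chain is used twice, so the total deleted weight is at most $2^{-L}dM(NM)^du(R)$.
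It remains to show that all elements are deleted.

Suppose not. Let $\sigma$ be a chain with fewer than $d$ terms that is alive at the end, and let $Q$ be its last interval.
Consider the last intervals of the alive one-term extensions of $\sigma$. If no two of them are disjoint, then they all lie in the largest one, say $Q'$.
In this case all elements of $Z(\sigma)$ are positioned in $Q'$, and
$$u(Z(\sigma))\le u(Q')\le M|Q'|\le 2^{-L}M|Q|,$$
so $Z(\sigma)$ would have been deleted. Thus $\sigma$ has two alive extensions whose last intervals are disjoint.

We start from an alive chain with one term and repeatedly choose two such extensions until the chains have $d$ terms.
An alive chain with $d$ terms is the colour of an element, and this element belongs to all sets of the chain.
Therefore the last terms of the chosen chains form a $d$-branching, a contradiction.
\end{proof}

Let $L_0=\lceil\log (dM(NM)^d)\rceil$. By Claim~\ref{claim:tail},
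\begin{align*}
Nu(R)=\sum_{e}u(e)n(e)&=\sum_{j\ge 0}u(\{e:n(e)>j\})\\
&\le dL_0u(R)+d\sum_{L\ge L_0}2^{L_0-L}u(R)=d(L_0+2)u(R).
\end{align*}
Since $3+\log d\le 2d$ and $\log(NM)\ge\log M\ge 1$, we obtain
$$N\le d\,(3+\log d+\log M+d\log(NM))\le 4d^2\log(NM).$$
The inequality $\log x\le x$ gives $\log N\le \log(8d^2)+N/(8d^2)$. Hence $N\le 4d^2\log(8d^2M)+N/2$, and the lemma follows.
\end{proof}

Next we turn edge weights into a separator. Cutting at a well chosen distance from $A$ is a standard device, used for hypergraphs in \cite{Marx-subw,KLSSX}.
What is new is that, in the absence of a tree, the loss does not depend on the size of the hypergraph.

\begin{theorem}\label{thm:separator}
Let $H$ be $T_d$-free, let $A,B\subseteq V$ and let $W\ge 1$. Suppose that $w$ is an edge weighting of total weight at most $W$
under which every $A$-$B$-path has length at least $1$. Then there is an $A$-$B$-separator $S$ with
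$$\rho^*(S)\le 7500\,d^2W\log(dW).$$
\end{theorem}

\begin{proof}
We discard the components that do not meet $A$. Let $\varphi(v)$ be the least length of a path from $A$ to $v$, and define
$$I_v=[\varphi(v)-\ell(v),\varphi(v)],\qquad p(e)=\min_{v\in e}\varphi(v),\qquad S_r=\{v:r\in I_v\}.$$
Adjacent vertices $v,v'$ satisfy $\varphi(v)\le\varphi(v')+\ell(v)$. Therefore
\begin{equation}\label{eq:position}
p(e)\in I_v\quad\mbox{whenever } v\in e.
\end{equation}
For every $r\in(0,1)$, the set $S_r$ is an $A$-$B$-separator. Indeed, the last vertex of an $A$-$B$-path has $\varphi\ge 1$, so the path has a first vertex $v$ with $\varphi(v)\ge r$.
Then $\varphi(v)-\ell(v)<r$, because either $v\in A$ and $\varphi(v)=\ell(v)$, or the predecessor of $v$ has $\varphi<r$.
We will find $r$ for which $\rho^*(S_r)$ is small.

Call a vertex $v$ {\it short} if $0<\ell(v)<1/3$ and $I_v$ meets $(0,1)$.
We enclose the intervals of short vertices in dyadic ones by the one-third trick of harmonic analysis.
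Choose $j\ge 0$ with $2^{-j}/6\le\ell(v)<2^{-j}/3$. The sets $2^{-j}\mathbb Z$ and $\frac13+2^{-j}\mathbb Z$ are at distance $2^{-j}/3$, so $I_v$ avoids one of them.
Hence $I_v$ lies in an interval $Q_v$ of length $2^{-j}\le 6\ell(v)$ that is a dyadic subinterval of one of
$$J_1=[0,1),\qquad J_2=[-\tfrac23,\tfrac13),\qquad J_3=[\tfrac13,\tfrac43).$$

Let $\Omega=E$ with positions $p$ and weights $u=12w$, and let $M=144W$. Every short vertex satisfies $u(E(v))\ge 2|Q_v|$.
Call a dyadic subinterval $Q$ of $J_i$ {\it heavy} if $u(Q)>M|Q|$. The maximal heavy subintervals of $J_i$ are disjoint, so their total length is at most $12W/M=1/12$.
Thus all heavy intervals together cover a set of measure at most $1/4$.

For every interval $Q$ that is not heavy and equals $Q_v$ for some short vertex $v$, we choose a maximal family of pairwise disjoint sets $C\subseteq E$ with the following properties:
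$u(C)\ge|Q|$, and $C\subseteq E(v)$ for some short vertex $v$ with $Q_v=Q$. We fix one such vertex and call it the {\it owner} of the pair $(C,Q)$.
Let $U_Q$ be the union of the family. By maximality, every short vertex $v$ with $Q_v=Q$ has $u(E(v)\setminus U_Q)<|Q|$, and hence
\begin{equation}\label{eq:covered}
u(E(v)\cap U_Q)\ge |Q|.
\end{equation}
By (\ref{eq:position}), the pairs $(C,Q)$ chosen for the dyadic subintervals of $J_i$ form an $M$-system on $J_i$.

\begin{claim}\label{claim:nobranching}
None of the three systems has a $d$-branching.
\end{claim}

\begin{proof}
Suppose that the pairs $(C_x,Q_x)$ form a $d$-branching, and let $v_x$ be the owner of $(C_x,Q_x)$. The intervals $Q_x$ are distinct, and therefore so are the vertices $v_x$.
A common element of the sets $C_x$ along a branch is an edge containing the corresponding vertices.
If $x$ and $y$ are incomparable, then $Q_x\cap Q_y=\emptyset$, and by (\ref{eq:position}) no edge contains both $v_x$ and $v_y$.
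We have found an induced $T_d$, which is impossible.
\end{proof}

By Claim~\ref{claim:nobranching} and Lemma~\ref{lem:pigeon}, the sum of $u(C)$ over the pairs of all three systems is at most
$$K=3\cdot 8d^2\log(8d^2M)\cdot 12W=288\,d^2W\log(1152\,d^2W).$$
Let $c(r)$ be the sum of $u(C)/|Q|$ over the pairs with $r\in Q$. The integral of $c$ is at most $K$, so $c(r)>2K$ holds on a set of measure at most $1/2$.
Consequently, we can choose $r\in(0,1)$ such that $c(r)\le 2K$, no heavy interval contains $r$, and $r\ne\varphi(v)$ for all $v$. Define
$$\gamma(e)=3w(e)+\sum_{(C,Q):\ r\in Q,\ e\in C}\frac{u(e)}{|Q|}.$$
Let $v\in S_r$. Since $r\neq\varphi(v)$, we have $\ell(v)>0$. If $\ell(v)\ge 1/3$, then the first term gives $\gamma(E(v))\ge 1$.
Otherwise $v$ is short and $Q_v$ contains $r$, so $Q_v$ is not heavy and $\gamma(E(v))\ge 1$ by (\ref{eq:covered}).
Thus $\rho^*(S_r)\le 3W+2K$. Since $dW\ge 2$, we have $\log(1152\,d^2W)\le 13\log(dW)$, and the stated bound follows.
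\end{proof}

We now bring in adaptive width. Duality supplies the edge weights, and region growing in the style of Leighton and Rao \cite{LeightonRao} supplies the sets $A$ and $B$.

\begin{lemma}\label{lem:balanced}
Let $H$ be $T_d$-free with $\adw(H)=k$, let $m$ be a positive integer, and let $W=4k\lceil\log (8m)\rceil$.
For every $X\subseteq V$ with $\rho^*(X)\le m$, there is a set $S$ with $\rho^*(S)\le 7500\,d^2W\log(dW)$
such that $\rho^*(X\cap D)\le 11m/12$ for every component $D$ of $H-S$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a fractional cover of $X$, increased if necessary to have total weight exactly $m$.
Given edge weights $w$, a vertex $x$ and an edge $e$, let $\dist(x,e)$ be the least length of a path from $x$ to a vertex of $e$, or $\infty$ if there is no such path.

\begin{claim}\label{claim:duality}
There is an edge weighting $w$ of total weight at most $k$ such that
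\begin{equation}\label{eq:spread}
\sum_{e\in E}\gamma(e)\min\{1,\dist(x,e)\}\ge m/2\quad\mbox{for every } x\in V.
\end{equation}
\end{claim}

\begin{proof}
Call $Y\subseteq V$ {\it balanced} if, for every component of $H-Y$, the edges meeting it have $\gamma$-weight at most $m/2$.
Every tree decomposition has a balanced bag. To see this, assign each edge to a node whose bag contains it, and take a node whose removal leaves only subtrees of assigned weight at most $m/2$.
Hence for every fractional independent set $\mu$ there is a balanced set $Y$ with $\mu(Y)\le k$.

The fractional independent sets form a polytope. By the minimax theorem, there is a random balanced set $Y$ such that
$\sum_v\mu(v)\Pr[v\in Y]\le k$ for all $\mu$ in this polytope. By linear programming duality, there is an edge weighting $w$ of total weight at most $k$ with $\ell(v)\ge\Pr[v\in Y]$ for all $v$.

Say that $Y$ {\it cuts} $e$ from $x$ if $Y$ meets every path from $x$ to a vertex of $e$. By the union bound along a shortest such path, this has probability at most $\min\{1,\dist(x,e)\}$.
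On the other hand, every edge not cut from $x$ meets the component of $H-Y$ containing $x$. So the edges cut from $x$ always have $\gamma$-weight at least $m/2$.
Taking expectations proves (\ref{eq:spread}).
\end{proof}

Fix such a weighting $w$. It follows from (\ref{eq:spread}) that
\begin{equation}\label{eq:ball}
\gamma(\{e:\dist(x,e)\le 1/4\})\le 2m/3\quad\mbox{for every } x\in V.
\end{equation}
Let $q=\lceil\log(8m)\rceil$ and $\delta=1/(4q)$, so that $w/\delta$ has total weight at most $W$. Let $X_0$ be the set of vertices $x\in X$ with $\ell(x)>\delta$.

We start with $U=E$ and $F=\emptyset$, and repeat the following step as long as $\gamma(E\setminus U)<m/6$ and some $x\in X\setminus X_0$ satisfies $\gamma(E(x)\cap U)\ge 1/2$.
For this $x$, let $U_j=\{e\in U:\dist(x,e)\le j\delta\}$. Since $\ell(x)\le\delta$, we have $\gamma(U_1)\ge 1/2$.
There is an index $1\le j<q$ with $\gamma(U_{j+1})\le 2\gamma(U_j)$, because otherwise $\gamma(U_q)>2^{q-2}>m$.
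We add $U_j$ to $F$ and delete $U_{j+1}$ from $U$.

Suppose first that the process ends with $\gamma(E\setminus U)<m/6$. Then every $x\in X\setminus X_0$ has $\gamma(E(x)\setminus U)>1/2$, so $\rho^*(X\setminus X_0)\le m/3$.
Also, $w/\delta$ is a fractional cover of $X_0$. Hence $S=X_0$ is as required.

Now suppose that it ends with $\gamma(E\setminus U)\ge m/6$. By the choice of the indices $j$, we have $\gamma(F)\ge m/12$.
By (\ref{eq:ball}), the last step deleted weight at most $2m/3$, and therefore $\gamma(U)\ge m/6$.
Let $A$ be the union of the edges in $F$ and $B$ the union of the edges in $U$. If $e\in F$ was added in a step with vertex $x$ and index $j$, then $\dist(x,e)\le j\delta$,
while $\dist(x,f)>(j+1)\delta$ for every $f\in U$. So every $A$-$B$-path has length more than $\delta$.
Let $S$ be the separator obtained by applying Theorem~\ref{thm:separator} to $w/\delta$.
A component $D$ of $H-S$ is disjoint from $A$ or from $B$. Hence the edges meeting $D$ have $\gamma$-weight at most $11m/12$, and with these weights they fractionally cover $X\cap D$.
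\end{proof}

\begin{theorem}\label{thm:width}
There is an absolute constant $c$ such that every $T_d$-free hypergraph $H$ with $\adw(H)=k$ satisfies
$$\fhw(H)\le c\,d^2k\log^2(dk).$$
A tree decomposition attaining this bound can be computed from $H$ in polynomial time, where the polynomial does not depend on $d$ or $k$.
\end{theorem}

\begin{proof}
Let $m=\lceil a\,d^2k\log^2(dk)\rceil$ for a constant $a\ge 2$, and let $W$ be as in Lemma~\ref{lem:balanced}.
Both $\log(8m)$ and $\log(dW)$ are $O(\log a\cdot\log(dk))$, so the bound on $\rho^*(S)$ in that lemma is $O(\log^2a\cdot d^2k\log^2(dk))$.
We fix $a$ large enough that this bound is at most $m/12-1$ for all $d$ and $k$.

We prove the following by induction on $|C|$. If $C$ is a non-empty connected set and $X=N(C)$ satisfies $\rho^*(X)\le m$,
then the adjacency graph induced on $C\cup X$ has a tree decomposition of $\rho^*$-width at most $2m$ with a bag containing $X$.
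Here $\rho^*$ is always measured in $H$.

Let $S$ be the set given by Lemma~\ref{lem:balanced} for $X$, choose any $v\in C$, and let $Y=X\cup(S\cap C)\cup\{v\}$. Then $\rho^*(Y)\le 2m$.
Every component $C'$ of $C\setminus Y$ is contained in a component $D$ of $H-S$. We have $N(C')\subseteq Y$, and more precisely
$$N(C')\subseteq (X\cap D)\cup S\cup\{v\}.$$
Thus $\rho^*(N(C'))\le 11m/12+(m/12-1)+1=m$, and the inductive assumption applies to $C'$.
We create a node with bag $Y$ and, for each $C'$, join it to the node of the decomposition of $C'\cup N(C')$ whose bag contains $N(C')$. This completes the induction.
Applying the statement to each component of $H$ gives $\fhw(H)\le 2m$.

For the algorithm, first suppose that $m$ is given. The recursion creates at most $|V|$ bags, so it suffices to find each set $S$ in polynomial time.
The cover $\gamma$ is found by linear programming. So is a weighting $w$ of least total weight satisfying (\ref{eq:spread}).
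For this we use additional variables $y_{x,v}$ and $z_{x,e}$ and the constraints
\begin{gather*}
y_{x,x}\le\ell(x),\qquad y_{x,v}\le y_{x,v'}+\ell(v)\ \mbox{ for adjacent } v,v',\\
z_{x,e}\le 1,\qquad z_{x,e}\le y_{x,v}\ \mbox{ for } v\in e,\qquad \sum_e\gamma(e)z_{x,e}\ge m/2 .
\end{gather*}
The region growing takes at most $|E|$ steps. There are only $O(|V|)$ different sets $S_r$ in the proof of Theorem~\ref{thm:separator}, and we take one with the least value of $\rho^*$.
None of this requires knowing $d$ or $k$.

Finally, we try $m=1,2,\ldots,|V|$ and return the decomposition for the first value at which all computed sets $S$ satisfy $\rho^*(S)\le m/12-1$.
If no value works, then the value of $m$ fixed at the start of the proof exceeds $|V|$, and we return the decomposition with a single bag.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Assume ETH, and let $\cal H$ be a recursively enumerable class of $T_d$-free hypergraphs, for some fixed $d$. The following are equivalent.
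\begin{itemize}
\item[(1)] $\cal H$ has bounded fractional hypertree-width.
\item[(2)] $\CSP({\cal H})$ is solvable in polynomial time.
\item[(3)] $\#\CSP({\cal H})$ is solvable in polynomial time.
\item[(4)] $\CSP({\cal H})$ is fixed-parameter tractable.
\item[(5)] $\#\CSP({\cal H})$ is fixed-parameter tractable.
\end{itemize}
In particular, this holds for every recursively enumerable class of bounded multi-intersection. For such a class, the five conditions are also equivalent to bounded generalized hypertree-width.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, (1) implies the other four conditions, and each of these implies (4).
If (4) holds, then $\cal H$ has bounded submodular width by Theorem~\ref{thm:lower}. Hence it has bounded adaptive width, and (1) follows from Theorem~\ref{thm:width}.

If no $s$ edges have $s$ common vertices, then Lemma~\ref{lem:multi} allows us to take $d=2s$.
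It also allows us to apply Theorem~\ref{thm:net} to every bag, which bounds $\ghw$ by a function of $\fhw$ and $s$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We close with some further consequences and an open problem.
Suppose that no $s$ edges of $H$ have $s$ common vertices, and let $k=\adw(H)$. Lemma~\ref{lem:multi} and Theorems~\ref{thm:net} and~\ref{thm:width} give
$$k\le\subw(H)\le\fhw(H)\le\ghw(H)=O(s^3k\log^3(sk)),$$
so for fixed $s$ the four parameters agree up to a polylogarithmic factor. The step from fractional to integral covers by means of $\varepsilon$-nets is taken from \cite{GLPR}.
Moreover, for fixed $s$ one can compute in polynomial time a tree decomposition together with a cover of each bag by $O(k\log^4(2k))$ edges.
Since $k\le\ghw(H)$, this extends the approximation results of \cite{LanRaz,KLSSX} from bounded intersection to bounded multi-intersection, and it does not rely on ETH.

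The hypothesis of Theorem~\ref{thm:width} cannot be dropped, because of the examples in \cite{Marx-adw}.
What the theorem adds is that {\it every} class of bounded adaptive width and unbounded fractional hypertree-width contains induced copies of all the trees $T_d$.
Hence, assuming ETH, the question of Marx remains open only for classes containing all these trees.

The theorem can also be read as a statement about graphs. The dichotomy of Lozin and Razgon has been extended to the tree-independence number,
that is, the $\alpha$-width, where $\alpha(X)$ is the size of a largest independent subset of $X$ \cite{DKKMMSW,HS}.
Let $G$ be a graph with no induced copy of the comparability graph of $T_d$. The hypergraph of maximal cliques of $G$ is then $T_d$-free, and it satisfies $\alpha\le\rho^*$.
So if $G$ has $\mu$-width at most $k$ for every vertex weighting $\mu$ in which all cliques weigh at most $1$, then its tree-independence number is $O(d^2k\log^2(dk))$.

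Finally, trees are not the only structures whose exclusion closes the gap. If the adjacency graph has no induced path on $t$ vertices,
then the vertices of length at least $1/t$ can serve as the separator in Theorem~\ref{thm:separator}, at a cost of at most $tW$.
The rest of the argument goes through with $m=O(tk\log(tk))$. This suggests looking for the exact boundary.

\begin{problem}
For which graphs $P$ is the fractional hypertree-width bounded by a function of the adaptive width on all hypergraphs whose adjacency graph has no induced copy of $P$?
\end{problem}

\end{document}
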